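\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\def\RR{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\curl{\mathop{\rm curl}\nolimits}
\def\ddiv{\mathop{\rm div}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title[Sharp decay of the Gevrey radius in a bounded domain]{On the sharp rate of decay of the analyticity and Gevrey-class radius for the Euler equations in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the Gevrey-class radius $\tau(t)$ of solutions to the Euler equations in a bounded domain with curved boundary. For every Gevrey index $s>1$ we prove that $\tau(t)\geq\min\{\tau_0,\tau_D\}\exp(-\int_0^t\lambda)$, where $\lambda$ is the largest rate of compression of the flow and $\tau_D$ is the radius of the boundary. In the analytic class we obtain the same rate, up to a factor $1+\epsilon$ and a multiple of the Beale--Kato--Majda integral. Perturbations of Hill's vortex show that the coefficient of $\int_0^t\lambda$ cannot be lowered for any $s\geq1$.
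\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal fluid which fills a bounded domain $D\subset\RR^d$, with $d\in\{2,3\}$, is governed by
\begin{align}
&\partial_t u+(u\cdot\nabla)u+\nabla p=0\ \mbox{ in } D\times(0,\infty),\tag{E.1}\label{eq:E1}\\
&\nabla\cdot u=0\ \mbox{ in } D\times(0,\infty),\tag{E.2}\\
&u\cdot n=0\ \mbox{ on }\partial D\times(0,\infty),\tag{E.3}\\
&u(0)=u_0\ \mbox{ in } D.\tag{E.4}\label{eq:E4}
\end{align}
Here $n$ is the inward unit normal, and $u_0\neq0$ is divergence-free and tangent to $\partial D$. If $D$ and $u_0$ are smooth, then \eqref{eq:E1}--\eqref{eq:E4} has a unique smooth solution on $\bar D\times[0,T_*)$, where $T_*$ is the maximal time of existence in any one of the spaces $H^r(D)$ with $r>d/2+1$ (cf.~\cite{BoB,F,T}). We write $\omega=\curl u$.

For $s\geq1$, the Gevrey-class $s$ radius of the solution is
\[
\tau(t)=\liminf_{k\to\infty}\left(\frac{k!^s}{\Vert\nabla^ku(t)\Vert_{L^\infty(D)}}\right)^{1/k},\qquad \tau_0=\tau(0),
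\]
where $\nabla^ku$ is measured in the operator norm of $k$-linear maps. If the partial derivatives $\partial^\alpha u$ are used instead, the radius increases by a factor between $1$ and $\sqrt d$. We compare the decay of $\tau$ with
\[
K(t)=\int_0^t\Vert u(t')\Vert_{W^{1,\infty}(D)}\,dt'\qquad\mbox{and}\qquad
\lambda(t)=\max_{x\in\bar D,\ |e|=1}\bigl(-e\cdot\nabla u(x,t)\,e\bigr).
\]
The number $\lambda(t)$ is the fastest rate at which the flow shortens a line element. It satisfies $0\leq\lambda\leq\Vert\nabla u\Vert_{L^\infty}$.

The earlier results closest to ours are the following.
\begin{enumerate}
\item Analyticity persists up to time $T_*$ by the work of Bardos and Benachour~\cite{BB}. In two dimensions, Bardos, Benachour, and Zerner~\cite{BBZ} gave a double exponential lower bound for the radius. Alinhac and M\'etivier~\cite{AM} showed that local analyticity travels with the particles, and Le Bail~\cite{Lb} extended this to the boundary.
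\item On the torus, Gevrey-class persistence is due to Levermore and Oliver~\cite{LO}. Kukavica and Vicol obtained lower bounds of the form $\exp(-CK(t))$, with a prefactor algebraic in $t$, on the torus~\cite{KV1} and on the half-space~\cite{KV2}. See \cite{CN} for the whole space, and \cite{IKS} for conormal analyticity on the half-space.
\item In the absence of a boundary, Constantin, Kukavica, and Vicol~\cite{CKV} proved that the radius measured in Lagrangian labels is preserved for a short time.
\item For a general bounded Gevrey-class domain, the best bound known to us is that of Kukavica and Vicol~\cite{KV3}, namely
\begin{equation}\label{eq:KV}
\tau(t)\geq c\,\tau_0\exp\bigl(-CK(t)^2-C_0t-Ct^2\Vert u_0\Vert_{H^r}^2\bigr).
\end{equation}
Their proof restarts a local estimate whenever a particle leaves its boundary chart, and a fraction of the radius is lost at each restart. The examples given there have a radius that decays like $1/t$.
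\end{enumerate}

Let $\tau_D\in(0,\infty]$ be the Gevrey-class $s$ radius of $\partial D$ (cf.~Section~\ref{sec:notation}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ and $u_0$ be of Gevrey-class $s$, and let $t<T_*$.

{\rm(i)} If $s>1$, then
\begin{equation}\label{eq:main:G}
\tau(t)\geq\min\{\tau_0,\tau_D\}\exp\left(-\int_0^t\lambda\right).
\end{equation}

{\rm(ii)} If $s=1$, then for every $\epsilon>0$ there are $C=C(D,\epsilon)$ and $c=c(D,\epsilon,u_0)>0$ such that
\begin{equation}\label{eq:main:A}
\tau(t)\geq c\exp\left(-(1+\epsilon)\int_0^t\lambda-C\int_0^t\bigl(\Vert\omega\Vert_{L^\infty}+\Vert u_0\Vert_{L^2}\bigr)\right).
\end{equation}

{\rm(iii)} Let $s=1$. Assume that $d=2$, or that $D$ is the unit ball of $\RR^3$ and $u_0$ is axisymmetric without swirl. Then for every $\epsilon>0$ there is $c=c(D,\epsilon,u_0)>0$ such that
\begin{equation}\label{eq:main:2D}
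\tau(t)\geq c\exp\left(-(1+\epsilon)\int_0^t\lambda-\epsilon t\right).
\end{equation}
\end{theorem}

If $\Vert\nabla^ku_0\Vert_{L^\infty}\leq M_0k!\rho^k$ for all $k\geq0$, then $c$ depends on $u_0$ only through $M_0$, $\rho$, and a lower bound for $\Vert u_0\Vert_{L^2}$. Since the energy is conserved, Theorem~\ref{thm:main} replaces \eqref{eq:KV} with
\[
\tau(t)\geq c\exp(-CK(t))\qquad\mbox{for every } s\geq1.
\]
For $s>1$ the constants disappear altogether.

The bound \eqref{eq:main:G} comes from a statement about a single particle. Given a trajectory $x(t)$, let $A(t',t)$ be the derivative at $x(t)$ of the map which sends the position of a particle at time $t$ to its position at time $t'$. Let $\tau(f,x)$ be the radius of the germ of $f$ at $x$, and let $\tau_B(f,x)$ be the same radius computed with derivatives along the vectors of a set $B$ (cf.~\eqref{eq:tauB}).

\begin{theorem}\label{thm:local}
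Let $s>1$, let $D$ be of Gevrey-class $s$, and let $u_0\in C^\infty(\bar D)$. Let $x(t)$ be the trajectory with $x(0)=a$, and let $t<T_*$. If $a\in D$, then for every symmetric convex body $B$ we have
\begin{equation}\label{eq:interior}
\tau_{A(t,0)B}\bigl(u(t),x(t)\bigr)=\tau_B(u_0,a).
\end{equation}
If $a\in\partial D$, then
\begin{equation}\label{eq:boundary}
\tau\bigl(u(t),x(t)\bigr)\geq\frac{\min\{\tau(u_0,a),\tau_D\}}{\Lambda(t)},\qquad
\Lambda(t)=\max_{0\leq t''\leq t'\leq t}\bigl\Vert A(t'',t')|_{T_{x(t')}\partial D}\bigr\Vert\,\Vert A(t',t)\Vert.
\end{equation}
\end{theorem}

The two factors in $\Lambda$ describe a frequency which is first compressed along the wall, then converted by the pressure into a normal frequency, and finally compressed in an arbitrary direction.

The next theorem shows that the coefficient of $\int_0^t\lambda$ is optimal in each part of Theorem~\ref{thm:main}. Let $U=(1-2|x|^2)e_3+x_3x$ be Hill's vortex~\cite{H} in the unit ball of $\RR^3$.

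\begin{theorem}\label{thm:sharp}
Let $D$ be the unit ball of $\RR^3$, let $T$ be sufficiently large, and let $0<\epsilon<1$. In each of the following cases there is a datum for which $T_*>T$ and $|\int_0^T\lambda-2T|\leq\epsilon$, and which has the stated properties.

{\rm(i)} For $s>1$, the radius $\tau_0$ is any prescribed positive number, and $\tau(T)\leq(1+\epsilon)\tau_0\exp(-\int_0^T\lambda)$.

{\rm(ii)} For $s=1$, the datum is axisymmetric without swirl, $\Vert\nabla^k(u_0-U)\Vert_{L^\infty}\leq\epsilon\,k!$ for all $k\geq0$, and $\tau(T)\leq C_0\exp(-\int_0^T\lambda)$, where $C_0$ is an absolute constant.
\end{theorem}

\begin{remark}\label{rem:DC}
Theorems~\ref{thm:main}(i) and~\ref{thm:local} hold, with the same proof, when $k!^s$ is replaced with $k!\,W_k$ in all the definitions. Here $W_k\geq1$ is any log-convex sequence with $W_k^{1/k}\to\infty$ and $(W_{k+1}/W_k)^{1/k}\to1$. This includes quasi-analytic classes, such as the one given by $W_k=\log^k(k+e)$.
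\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether the constant $C$ in \eqref{eq:main:A} can be made arbitrarily small for general three-dimensional analytic flows. By \eqref{eq:analytic:general} below, it would suffice to control the growth of finitely many derivatives. We also do not know whether the maximum over intermediate times in \eqref{eq:boundary} is necessary.
\end{remark}

The lower bounds all follow from one analytic estimate of finite order, posed on a small ball which moves with a particle and shrinks in time. The boundary chart moves with the ball, so it never needs to be changed. We differentiate along vectors carried by the linearized flow, which removes the leading part of the commutator. In the pressure estimate, the small weight on normal derivatives used in \cite{KV3} is replaced with a weight arbitrarily close to one. Two devices are borrowed from elsewhere. Weighting derivatives by powers of a cut-off function is an idea of K.~Kato~\cite{Ka}. Passing from truncated analytic majorants to ultradifferentiable bounds is an idea used by Komatsu~\cite{Ko}.

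\subsection*{Organization of the paper}
Section~\ref{sec:notation} sets up the moving coordinates and the norms. The local estimate, Theorem~\ref{thm:apriori}, is derived in Section~\ref{sec:apriori} from a commutator lemma and a pressure lemma, which are the subjects of Sections~\ref{sec:commutator} and~\ref{sec:pressure}. Section~\ref{sec:global} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:local}, and Section~\ref{sec:sharp} that of Theorem~\ref{thm:sharp}. A lemma on compositions is left for the appendix.

\section{Notation and preliminary remarks}\label{sec:notation}

Except in Section~\ref{sec:sharp}, we replace $u$ with $\kappa u(x,\kappa t)$ for a suitable $\kappa>0$, so that $\Vert u\Vert_{L^2}^2=|D|$. Set
\[
N(t)=\Vert u\Vert_{W^{1,\infty}}=\Vert u\Vert_{L^\infty}+\Vert\nabla u\Vert_{L^\infty},\qquad \varpi(t)=1+\Vert\omega\Vert_{L^\infty}.
\]
For $j\geq0$, $1<\nu<\infty$, and $0<\alpha<1$, the classical estimates for the div-curl system and for the Neumann problem (cf.~\cite{ADN,BoB}) give
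\begin{equation}\label{eq:classical}
\begin{gathered}
\Vert u\Vert_{W^{j+1,\nu}}\leq C(1+\Vert\omega\Vert_{W^{j,\nu}}),\qquad
\Vert u\Vert_{C^{j+1+\alpha}}\leq C(1+\Vert\omega\Vert_{C^{j+\alpha}}),\\
\Vert\nabla p\Vert_{C^{j+1+\alpha}}\leq CN\Vert u\Vert_{C^{j+1+\alpha}}.
\end{gathered}
\end{equation}
We have $1\leq N$, $\lambda\leq N$, $\varpi\leq3N$, and $N\leq C(\lambda+\varpi)$. The last bound holds because the strain is trace-free and $\Vert u\Vert_{L^\infty}\leq C\varpi$. The linearized flow and the vorticity equation yield
\begin{equation}\label{eq:backward}
\Vert A(t',t)\Vert\leq\exp\int_{t'}^t\lambda,\qquad \varpi(t')\leq\varpi(t)\exp\int_{t'}^tN,\qquad t'\leq t.
\end{equation}
The inverse of the smallest length seen by $r$ derivatives is measured by
\begin{equation}\label{eq:Mr}
M_r(t)=1+\max_{2\leq k\leq r}\left(\frac{\Vert u\Vert_{C^k}}{\varpi}+\frac{\Vert\nabla p\Vert_{C^k}}{\varpi N}\right)^{1/(k-1)}.
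\end{equation}

\subsection*{Gevrey-class radii}
Let $\BB$ be the closed unit ball of $\RR^d$, and let $\partial_v=v\cdot\nabla$. For a compact symmetric neighborhood $B$ of the origin, put
\[
|\nabla^kf|_B=\sup_{v_1,\dots,v_k\in B}|\partial_{v_1}\cdots\partial_{v_k}f|.
\]
This quantity is unchanged if $B$ is replaced with its convex hull. For $x\in\bar D$ define
\begin{equation}\label{eq:tauB}
\tau_B(f,x)=\sup_{\delta>0}\ \liminf_{k\to\infty}\left(\frac{k!^s}{\sup_{y\in D,\,|y-x|<\delta}|\nabla^kf(y)|_B}\right)^{1/k},
\end{equation}
and $\tau(f,x)=\tau_\BB(f,x)$. By compactness, $\tau(t)=\min_{x\in\bar D}\tau(u(t),x)$.

Near $x\in\partial D$ we have $D=\{x+v\colon v\cdot n(x)>\gamma_x(v)\}$. Here $\gamma_x$ depends only on the tangential part of $v$, and it vanishes to second order at $0$. We define $\tau_D$ as the supremum of those $\tau$ for which there exist $C,\delta>0$ with
\[
|\nabla^k\gamma_x(v)|\leq Ck!^s\tau^{-k}\qquad\mbox{for all } k\geq0,\ x\in\partial D,\ |v|\leq\delta.
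\]
It is positive for a Gevrey-class $s$ domain, by the implicit function theorem~\cite{Ko}. If $s>1$ and $\partial D$ is analytic, then $\tau_D=\infty$.

\begin{definition}
Let $0<\theta<1$. A set $B$ is $\theta$-admissible at $x\in\partial D$ if $B=B'\cup E$, where for some $\beta>0$ we have
\[
\beta\BB\cap T_x\partial D\subset B'\subset T_x\partial D\qquad\mbox{and}\qquad E\subset\theta\beta\BB.
\]
\end{definition}

\subsection*{Moving change of coordinates}
Let $x(t)$ be a trajectory on $\partial D$, and write $n=n(x(t))$. Choose orthogonal matrices $Q(t)$ with $Qe_d=n$ and $\dot Q=(\dot n\otimes n-n\otimes\dot n)Q$. Then $|\dot x|+|\dot Q|\leq CN$. Put $\gamma(t,y)=\gamma_{x(t)}(Q(t)y)$, which is independent of $y_d$, and
\[
\Psi_t(y)=x(t)+Q(t)\bigl(y+\gamma(t,y)e_d\bigr),\qquad b=(\nabla\Psi_t)^{-1}=(I-e_d\otimes\nabla\gamma)Q^T.
\]
The map $\Psi_t$ preserves volume, and near the origin it takes $\{y_d>0\}$ onto $D$. Since $\partial D$ does not move, $(b\,\partial_t\Psi)_d$ vanishes on $\{y_d=0\}$. With $y'=y-y_de_d$, this reads
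\[
\partial_t\gamma=-Q(e_d-\nabla\gamma)\cdot\bigl(\dot x+\dot Q(y'+\gamma e_d)\bigr).
\]
Therefore $\partial_t\Psi$ is a polynomial in $y$, $\gamma$, and $\nabla\gamma$, with coefficients bounded by $CN$. For a trajectory in the interior we take $Q=I$ and $\gamma=0$.

Let $\tilde u=u\circ\Psi_t$, $\tilde z=(\nabla p)\circ\Psi_t$, and $w=b(\tilde u-\partial_t\Psi)$. Then
\begin{equation}\label{eq:flat}
\partial_t\tilde u+w\cdot\nabla\tilde u+\tilde z=0,\qquad \ddiv w=0,\qquad w(t,0)=0,
\end{equation}
and in the boundary case $w_d=0$ on $\{y_d=0\}$. The matrix $G=\nabla w(t,0)$ equals $Q^T(\nabla u(x(t),t)\,Q-\dot Q)$. Hence $y\cdot Gy\geq-\lambda|y|^2$, and the solutions of $\dot v=Gv$ satisfy $v(t')=Q(t')^TA(t',t)Q(t)v(t)$. When working in the variable $y$, we identify a set of directions $B$ with $Q^TB$.

\subsection*{Norms of finite order}
Fix $h>0$, $L\geq1$, $m\geq5$, and a set $B$. Let $\Omega=\{|y|<Lh\}$, intersected with $\{y_d>0\}$ in the boundary case. Let $\chi(y)=\chi_0(|y|/(Lh))$, where $\chi_0$ is smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. We denote by $P_k$ any product of $k$ derivatives along vectors of $B$, and by $\Vert\cdot\Vert$ the $L^2(\Omega)$ norm. Define
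\begin{gather*}
|f|_k=\frac{h^k}{k!}\sup_{P_k}\Vert P_kf\Vert_{L^\infty(\Omega)},\\
[f]_k=\frac{h^{k-d/2}}{k!}\sup_{P_k}\Vert\chi^{(k-3)_+}P_kf\Vert,\qquad
[F]'_k=\frac{h^{k-d/2}}{k!}\sup_{P_{k-1}}\Vert\chi^{(k-3)_+}P_{k-1}F\Vert,
\end{gather*}
and
\[
\Vert f\Vert_X=\max_{2\leq k\leq m}\frac{k^5[f]_k}{h},\qquad
\Vert F\Vert_Y=\max_{2\leq k\leq m}\frac{k^5[F]'_k}{h}.
\]

\section{Local a priori estimates along a trajectory}\label{sec:apriori}

\begin{theorem}\label{thm:apriori}
Let $0<\epsilon\leq1/8$, $\theta=1-\epsilon$, and $\Gamma\geq1$. There exist $r\geq5$ and $L_0\geq1$, depending only on $D,\epsilon,\Gamma$, such that for all $L\geq L_0$ and $\delta>0$ there is $\eta=\eta(D,\epsilon,\Gamma,L,\delta)>0$ with the following property.

Let $m\geq r$, let $x(t)$ be a trajectory on $[t_0,t_1]\subset[0,T_*)$, and let $h(t)>0$ be Lipschitz. Let $B(t)$ be a Hausdorff continuous family of compact symmetric sets with $\epsilon\BB\subset B(t)\subset\epsilon^{-1}\BB$. Assume that:
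\begin{itemize}
\item[(H1)] $A(t',t)B(t)\subset\exp(\int_{t'}^t\lambda)\,B(t')$ for $t'\leq t$.
\item[(H2)] $\dot h\leq-(\lambda+\epsilon N)h$ and $hM_r\leq\eta$.
\item[(H3)] Either $\dist(x(t),\partial D)\geq Lh(t)$ for all $t$; or, for all $t$, we have $x(t)\in\partial D$, the set $B(t)$ is $\theta$-admissible at $x(t)$, and
\[
h^k|\nabla^k\gamma_{x(t)}(v)|_{B(t)}\leq\Gamma k!\,\theta^kh^4,\qquad 4\leq k\leq m+2,\quad |v|\leq2Lh.
\]
\item[(H4)] At $t=t_0$ we have $|\nabla^ku|_B\leq\eta\varpi\,k!\,\theta^kh^{1-k}$ in $D\cap\{|x-x(t_0)|<2Lh\}$, for $2\leq k\leq m$.
\end{itemize}
Then at $t=t_1$ we have
\begin{equation}\label{eq:conclusion}
|\nabla^ku|_B\leq\delta\varpi\,k!\,\theta^{-k}h^{1-k}\quad\mbox{in } D\cap\{|x-x(t_1)|<Lh/4\},\qquad 2\leq k\leq m-2.
\end{equation}
\end{theorem}

In Sections~\ref{sec:apriori}--\ref{sec:pressure} we assume (H1)--(H4) and use the norms associated with $h(t)$ and $B(t)$. The letter $C$ denotes a constant which depends only on $D,\epsilon,\Gamma$. The constant $C_L$ may in addition depend on $L$ and $r$, and $o(1)$ stands for a quantity bounded by $C_L\eta$. None of these depends on $k$, $m$, $t$, or the solution. We use a parameter $\sigma\in(0,1)$. The number $\eta$ is chosen last, so we may assume that $o(1)\leq\sigma$.

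By \eqref{eq:Mr} and (H2), we have $h\leq\eta$ and $hN=o(1)\varpi$, as well as
\begin{equation}\label{eq:low}
h^{k-1}\Vert\tilde u\Vert_{C^k}=o(1)\varpi,\qquad h^{k-1}\Vert\tilde z\Vert_{C^k}=o(1)\varpi N,\qquad 2\leq k\leq r.
\end{equation}
Also $\Vert\tilde u\Vert_{C^1}\leq CN$. Write $w=Gy+w_1$. As $w_1$ vanishes to second order at the origin,
\begin{equation}\label{eq:w1}
\Vert\nabla w_1\Vert_{L^\infty(\Omega)}\leq CLh\bigl(\Vert\tilde u\Vert_{C^2}+N\bigr)=o(1)\varpi.
\end{equation}
It follows that $y\cdot w\geq-(\lambda+\epsilon N)|y|^2\geq(\dot h/h)|y|^2$ in $\Omega$, and so
\begin{equation}\label{eq:chi}
(\partial_t+w\cdot\nabla)\chi\leq0.
\end{equation}
For $r<k\leq m$ let
\[
{\mathcal C}_k=\frac{k^5h^{k-1-d/2}}{k!}\sup_{P_k}\bigl\Vert\chi^{k-3}[P_k,w_1\cdot\nabla]\tilde u\bigr\Vert,
\]
where $[\cdot,\cdot]$ is the commutator. The next two lemmas hold at each fixed time, for $\eta$ sufficiently small. They are proven in Sections~\ref{sec:commutator} and~\ref{sec:pressure}.

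\begin{lemma}\label{lemma:commutator}
If $\Vert\tilde u\Vert_X\leq\sigma\varpi$, then ${\mathcal C}_k\leq C(1+k\sigma)\sigma\varpi N$ for $r<k\leq m$.
\end{lemma}

\begin{lemma}\label{lemma:pressure}
There exist $L_0$ and $r_0$, depending only on $D,\epsilon,\Gamma$, such that if $L\geq L_0$, $r\geq r_0$, and $\Vert\tilde u\Vert_X\leq\sigma\varpi$, then $\Vert\tilde z\Vert_X\leq C\sigma\varpi N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
We apply (H4) and Lemma~\ref{lemma:composition} with $\mu=\theta$. At $t=t_0$ this gives $|\tilde u|_k\leq o(1)\varpi h\,\theta^{k/2}$ for $2\leq k\leq m$, and thus $\Vert\tilde u\Vert_X=o(1)\varpi$. Suppose that $\Vert\tilde u\Vert_X\leq\sigma\varpi$ on $[t_0,t]$. We claim that $\Vert\tilde u\Vert_X\leq\sigma\varpi/2$ at time $t$. By \eqref{eq:low}, the orders $k\leq r$ contribute $o(1)\varpi$.

Let $r<k\leq m$ and $v_1,\dots,v_k\in B(t)$. Extend these vectors to earlier times by $\dot v_i=Gv_i$, and put $P=\partial_{v_1}\cdots\partial_{v_k}$. Then $\dot P=[P,Gy\cdot\nabla]$, so \eqref{eq:flat} implies
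\[
(\partial_t+w\cdot\nabla)P\tilde u=-[P,w_1\cdot\nabla]\tilde u-P\tilde z.
\]
We test this equation with $\chi^{2(k-3)}P\tilde u$. The field $w$ is divergence-free, and in the boundary case it is tangent to $\{y_d=0\}$. Hence \eqref{eq:chi} gives
\[
\Vert\chi^{k-3}P\tilde u\Vert(t)\leq\Vert\chi^{k-3}P\tilde u\Vert(t_0)+\int_{t_0}^t\Bigl(\Vert\chi^{k-3}[P,w_1\cdot\nabla]\tilde u\Vert+\Vert\chi^{k-3}P\tilde z\Vert\Bigr)dt'.
\]
By (H1), the vectors $v_i(t')$ lie in $\exp(\int_{t'}^t\lambda)B(t')$. Passing from the normalization at time $t'$ to that at time $t$ therefore costs the factor
\[
\left(\frac{h(t)}{h(t')}\right)^{k-1-d/2}\frac{\varpi(t')}{\varpi(t)}\exp\left(k\int_{t'}^t\lambda\right)
\leq\exp\left((4-\epsilon k)\int_{t'}^tN\right)\leq\exp\left(-\frac{\epsilon k}2\int_{t'}^tN\right).
\]
Here we used (H2) and \eqref{eq:backward}, and took $r\geq8/\epsilon$. Lemmas~\ref{lemma:commutator} and~\ref{lemma:pressure} now yield
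\begin{align*}
\frac{k^5[\tilde u]_k}{h\varpi}(t)
&\leq o(1)+C\sigma(1+k\sigma)\int_{t_0}^tN(t')\exp\left(-\frac{\epsilon k}2\int_{t'}^tN\right)dt'\\
&\leq o(1)+\frac{2C\sigma}{\epsilon}\left(\frac1r+\sigma\right).
\end{align*}
Fix $r\geq r_0$ with $2C/(\epsilon r)\leq1/8$. The claim follows for all $\sigma$ with $2C\sigma/\epsilon\leq1/8$, once $\eta$ is small. By continuity in time, $\Vert\tilde u\Vert_X\leq\sigma\varpi$ on $[t_0,t_1]$.

The Sobolev inequality \eqref{eq:sobolev} below gives $h^k|\nabla^k\tilde u|_B/k!\leq C\sigma\varpi h$ in $\Omega\cap\{|y|<Lh/2\}$, for $2\leq k\leq m-2$. We return to the variable $x$ by Lemma~\ref{lemma:composition} with $\mu=1$. This proves \eqref{eq:conclusion} with $C\sigma+o(1)$ in place of $\delta$. It remains to choose $\sigma$ small, and then $\eta$.
\end{proof}

\section{The velocity commutator estimate}\label{sec:commutator}

The time is fixed in this section and the next. Since $\epsilon\BB\subset B$, a coordinate derivative may be replaced with a derivative along $B$ at the cost of a factor $C$. In particular, $\Vert\nabla f\Vert_Y\leq C\Vert f\Vert_X$.

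We call a function $c$ a \emph{coefficient} if
\[
|c|_0\leq C,\qquad |c|_1\leq Ch,\qquad |c|_k\leq Ch^2k^{-5}\quad\mbox{for } 2\leq k\leq m.
\]
By (H3) and the smoothness of $\partial D$, the components of $y$, $\gamma$, $\nabla\gamma$, and $\nabla^2\gamma$ are coefficients. The Leibniz rule shows that a product of two coefficients is a coefficient. Thus the entries of $b$ and of $b\,\partial_t\Psi/N$ are coefficients as well.

\begin{lemma}\label{lemma:product}
If $c$ is a coefficient, then $\Vert c\Vert_X\leq C_Lh$, and
\begin{equation}\label{eq:coefficient}
\begin{aligned}
\Vert cf\Vert_X&\leq C(|c|_0+h)\Vert f\Vert_X+C_Lh\Vert f\Vert_{C^1},\\
\Vert cF\Vert_Y&\leq C(|c|_0+h)\Vert F\Vert_Y+C_Lh\Vert F\Vert_{L^\infty}.
\end{aligned}
\end{equation}
Moreover, if $5\leq k\leq m$, $2\leq j\leq(k+1)/2$, and $i\in\{k-j,k+1-j\}$, then
\begin{equation}\label{eq:bilinear}
\frac{h^{i+j-d/2}}{i!\,j!}\Vert\chi^{k-3}P_jf\,P_ig\Vert\leq Ch^2j^{-3}k^{-5}\Vert f\Vert_X\Vert g\Vert_X.
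\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $[c]_k\leq C_L|c|_k$. Since $0\leq\chi\leq1$, the Leibniz rule gives
\[
[cf]_k\leq\sum_{j=0}^k|c|_j[f]_{k-j},\qquad [cF]'_k\leq\sum_{j=0}^{k-1}|c|_j[F]'_{k-j}.
\]
For $1\leq j\leq k-2$ we use $|c|_j\leq Chj^{-5}$ and $\sum_jj^{-5}(k-j)^{-5}\leq Ck^{-5}$. For $j\geq k-1$ we use
\[
[f]_0\leq C_L\Vert f\Vert_{L^\infty},\qquad [f]_1\leq C_Lh\Vert\nabla f\Vert_{L^\infty},\qquad [F]'_1\leq C_Lh\Vert F\Vert_{L^\infty}.
\]
Together with the term $j=0$, this proves \eqref{eq:coefficient}.

Next we apply the inequality $\Vert\varphi\Vert_{L^\infty}\leq C\sum_{l=0}^2h^{l-d/2}\Vert\nabla^l\varphi\Vert$ to $\varphi=\chi^{j-1}P_jf$. For $2\leq j\leq m-2$ we get
\begin{equation}\label{eq:sobolev}
\frac{h^j}{j!}\Vert\chi^{j-1}P_jf\Vert_{L^\infty}\leq Cj^2\bigl([f]_j+[f]_{j+1}+[f]_{j+2}\bigr)\leq Chj^{-3}\Vert f\Vert_X.
\end{equation}
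The indices in \eqref{eq:bilinear} satisfy $j\leq k-2$, $i\geq(k-1)/2\geq2$, and $(j-1)+(i-3)_+\leq k-3$. So \eqref{eq:bilinear} follows from \eqref{eq:sobolev} and $[g]_i\leq Chk^{-5}\Vert g\Vert_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:commutator}]
By Lemma~\ref{lemma:product},
\[
\Vert w_1\Vert_X=\Vert w\Vert_X\leq C\Vert\tilde u\Vert_X+C_LhN\leq C\sigma\varpi.
\]
The commutator consists of $\binom kj$ terms of the form $P_jw_1\cdot\nabla P_{k-j}\tilde u$, for each $1\leq j\leq k$. When $j=1$ we place $\nabla w_1$ in $L^\infty$, and when $j=k$ we place $\nabla\tilde u$ in $L^\infty$. For the other values of $j$ we use
\[
\frac{h^k}{k!}\binom kj=\frac{k+1-j}{h}\cdot\frac{h^{k+1}}{j!\,(k+1-j)!},
\]
and apply \eqref{eq:bilinear} with the factor of lower order in the role of $f$. We obtain
\[
{\mathcal C}_k\leq Ck\Vert\nabla w_1\Vert_{L^\infty}\Vert\tilde u\Vert_X+CN\Vert w_1\Vert_X+Ck\Vert w_1\Vert_X\Vert\tilde u\Vert_X.
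\]
The lemma follows from \eqref{eq:w1} and $\varpi\leq3N$.
\end{proof}

The quadratic terms in the equation for the pressure are treated in the same way.

\begin{lemma}\label{lemma:quadratic}
If $\Vert\tilde u\Vert_X\leq\sigma\varpi$, then $\Vert\tilde u\otimes\tilde u\Vert_X+\Vert\nabla\tilde u\otimes\nabla\tilde u\Vert_Y\leq C\sigma\varpi N$.
\end{lemma}

\begin{proof}
By \eqref{eq:low}, the orders $k\leq4$ contribute $o(1)\varpi N$. Let $k\geq5$. The Leibniz terms in which one factor has order at most one contribute $CN\Vert\tilde u\Vert_X$. The remaining terms of $\tilde u\otimes\tilde u$ contribute $Ch\Vert\tilde u\Vert_X^2$, by \eqref{eq:bilinear}. For $\nabla\tilde u\otimes\nabla\tilde u$ we note that
\[
\frac{h^k}{k!}\binom{k-1}{j-1}=\frac{j(k+1-j)}{kh}\cdot\frac{h^{k+1}}{j!\,(k+1-j)!}.
\]
Hence, by symmetry and \eqref{eq:bilinear}, the remaining terms contribute at most $C\sum_jj^{-2}\Vert\tilde u\Vert_X^2$.
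\end{proof}

\section{The pressure estimate}\label{sec:pressure}

Let ${\mathcal L}=(\ddiv,\curl)$, taken in the variable $y$. Fix $\ell\geq3$ such that $\sqrt{2\ell}\,\theta^\ell\leq1/2$, and let $r_0=2\ell+3$.

\subsection*{Two estimates of fixed order}
Let $f$ be a smooth vector field with compact support in the closed half-space. In this subsection the $L^2$ norms are taken over the half-space. If $f_d=0$ on $\{y_d=0\}$, then
\begin{equation}\label{eq:divcurl}
\Vert\nabla^\ell f\Vert\leq C\Vert\nabla^{\ell-1}{\mathcal L}f\Vert.
\end{equation}
Indeed, the identity $\Vert\nabla f\Vert=\Vert{\mathcal L}f\Vert$ applies to all tangential derivatives of $f$. The other derivatives are recovered inductively, since $\partial_df$ is a linear combination of ${\mathcal L}f$ and of first order tangential derivatives of $f$.

The second estimate needs no boundary condition. It is the reason why normal derivatives cost almost nothing.

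\begin{lemma}\label{lemma:transfer}
If $B=B'\cup E$ is $\theta$-admissible and $v_1,\dots,v_\ell\in E$, then
\begin{equation}\label{eq:transfer}
\Vert\partial_{v_1}\cdots\partial_{v_\ell}f\Vert\leq\frac12\sup_{v\in B'}\Vert\partial_v^\ell f\Vert+C\Vert\nabla^{\ell-1}{\mathcal L}f\Vert.
\end{equation}
\end{lemma}

\begin{proof}
Use a hat for the tangential Fourier transform. Write $f=f^{(1)}+f^{(2)}$, where $\hat f^{(2)}(\xi,y_d)=\hat f(\xi,0)e^{-|\xi|y_d}$. Then $\Delta f^{(1)}=\Delta f$, and $f^{(1)}$ vanishes on $\{y_d=0\}$. We apply the $H^2$ estimate for the Dirichlet problem to the tangential derivatives of $f^{(1)}$, and recover the normal derivatives from the equation. This gives
\[
\Vert\nabla^\ell f^{(1)}\Vert\leq C\Vert\nabla^{\ell-2}\Delta f\Vert\leq C\Vert\nabla^{\ell-1}{\mathcal L}f\Vert.
\]

On $f^{(2)}$, the operator $\partial_v$ acts as multiplication by $i\xi\cdot v'-|\xi|v_d$, whose modulus is at most $|\xi||v|$. Moreover, the mean of $(e\cdot\xi)^{2\ell}$ over the tangential unit vectors $e$ is at least $|\xi|^{2\ell}/(2\ell)$. By Plancherel's theorem,
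\[
\Vert\partial_{v_1}\cdots\partial_{v_\ell}f^{(2)}\Vert\leq(\theta\beta)^\ell\Vert|\xi|^\ell\hat f^{(2)}\Vert\leq\sqrt{2\ell}\,\theta^\ell\sup_{v\in B'}\Vert\partial_v^\ell f^{(2)}\Vert.
\]
We conclude by substituting $f^{(2)}=f-f^{(1)}$.
\end{proof}

\subsection*{Estimates of arbitrary order}

\begin{lemma}\label{lemma:elliptic}
Let $V$ be a smooth vector field on $\bar\Omega$. In the boundary case, assume that $V_d=0$ on $\{y_d=0\}$. Then for $k\geq r_0$ we have
\[
[V]_k\leq C[{\mathcal L}V]'_k+\frac CL\sum_{j=1}^\ell[V]_{k-j}.
\]
\end{lemma}

\begin{proof}
Write $P_k=P_\ell P_{k-\ell}$, and let $f=\chi^{k-3}P_{k-\ell}V$. Consider first the boundary case. If at least $\ell$ of the vectors in $P_k$ belong to $E$, we take $P_\ell$ to consist of such vectors and apply \eqref{eq:transfer}. Otherwise we can take $P_{k-\ell}$ to consist of tangential vectors only. Then $f_d=0$ on $\{y_d=0\}$, and we apply \eqref{eq:divcurl}. In the interior case, \eqref{eq:divcurl} holds on $\RR^d$ for every $f$ with compact support.

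It remains to move the cut-off past $\ell$ derivatives. For $1\leq j\leq\ell$ we have $|\nabla^j\chi^{k-3}|\leq C(k/(Lh))^j\chi^{k-3-j}$. Since $k^j(k-j)!\leq Ck!$,
\[
\frac{h^{k-d/2}}{k!}\left(\frac k{Lh}\right)^j\Vert\chi^{k-3-j}\nabla^{\ell-j}P_{k-\ell}V\Vert\leq CL^{-j}[V]_{k-j}.
\]
Taking the supremum over $P_k$, we arrive at
\[
[V]_k\leq\frac12[V]_k+C[{\mathcal L}V]'_k+\frac CL\sum_{j=1}^\ell[V]_{k-j}.\qedhere
\]
\end{proof}

\subsection*{Proof of Lemma~\ref{lemma:pressure}}
After a rotation we may assume that $Q=I$ at the given time. In the variable $x$ we have $\curl\nabla p=0$ and $\ddiv\nabla p=-\mathop{\rm tr}(\nabla u)^2$. Also $\partial_{x_j}=\partial_j-\partial_j\gamma\,\partial_d$. Therefore ${\mathcal L}\tilde z$ is a sum of terms of the forms
\[
\partial_j\gamma\,\partial_d\tilde z_i\qquad\mbox{and}\qquad c\,\partial_i\tilde u_j\,\partial_l\tilde u_{l'},
\]
where $c$ is a coefficient.

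In the boundary case, $u\cdot(e_d-\nabla\gamma)=0$ on $\partial D$. Applying $\partial_t+u\cdot\nabla$ to this relation, with the chart frozen, we find that
\[
\tilde z_d=g\quad\mbox{on }\{y_d=0\},\qquad\mbox{where } g=\nabla\gamma\cdot\tilde z-\nabla^2\gamma(\tilde u,\tilde u).
\]
In the interior case $g=0$. Let $V=\tilde z-ge_d$.

We have $|\nabla\gamma|_0\leq CLh=o(1)$. In addition, \eqref{eq:low} gives $h\Vert\tilde z\Vert_{C^1}+hN^2=o(1)\varpi N$. Hence \eqref{eq:coefficient} and Lemma~\ref{lemma:quadratic} imply
\[
\Vert g\Vert_X+\Vert{\mathcal L}V\Vert_Y\leq o(1)\Vert\tilde z\Vert_X+C\sigma\varpi N.
\]
For $r<k\leq m$, Lemma~\ref{lemma:elliptic} then yields
\[
\frac{k^5[\tilde z]_k}h\leq C\sigma\varpi N+\left(\frac CL+o(1)\right)\Vert\tilde z\Vert_X.
\]
For $2\leq k\leq r$ the left side is $o(1)\varpi N$, by \eqref{eq:low}. We take the maximum over $k$. If $L\geq L_0=4C$ and $\eta$ is small, the last term is absorbed. \qed

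\section{Global Gevrey-class persistence}\label{sec:global}

\subsection*{The non-analytic classes}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $T<T_*$, and write $W_k=k!^{s-1}$. We use only the properties of $W_k$ listed in Remark~\ref{rem:DC}.

We begin with $a\in\partial D$, and we may assume that $\tau(u_0,a)>0$. Let $\rho>1/\min\{\tau(u_0,a),\tau_D\}$. There is $M_0$ such that $|\nabla^ku_0|\leq M_0k!W_k\rho^k$ near $a$. The functions $\gamma_x$ obey the same bound near the origin, uniformly in $x$.

To each trajectory $\bar x(t)$ starting near $a$ we attach sets $\tilde B(t)$. If the trajectory is interior, let $\tilde B(t)=A(t,0)\BB$. If it lies on the boundary, put
\[
\Lambda'(t)=\max_{t'\leq t}\bigl\Vert A(t',t)|_{T_{\bar x(t)}\partial D}\bigr\Vert,
\]
and let $\tilde B=B'\cup E$, where
\begin{align*}
B'(t)&=\{v\in T_{\bar x(t)}\partial D\colon |A(t',t)v|\leq1\mbox{ for all }t'\leq t\},\\
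E(t)&=\{v\in\RR^d\colon |A(t',t)v|\leq\theta/\Lambda'(t')\mbox{ for all }t'\leq t\}.
\end{align*}
This set is contained in $\BB$, and it is $\theta$-admissible with $\beta=1/\Lambda'(t)$. In both cases $\tilde B$ is continuous in time, $\tilde B(0)\subset\BB$, and $A(t',t)\tilde B(t)\subset\tilde B(t')$ for $t'\leq t$. If $\bar x(0)$ is close enough to $a$, then also
\begin{equation}\label{eq:contains}
\tilde B(T)\supset\frac{\theta^2}{\Lambda(T)}\,\BB,
\end{equation}
where $\Lambda$ refers to the trajectory of $a$. Let
\[
B(t)=\exp\left(\int_0^t\lambda\right)\tilde B(t),\qquad h(t)=h_0\exp\left(-\int_0^t(\lambda+\epsilon N)\right).
\]
Then (H1) holds, and $\epsilon\BB\subset B(t)\subset\epsilon^{-1}\BB$ on $[0,T]$ for all sufficiently small $\epsilon$.

Given a large integer $m$, we choose
\[
R=W_{m+2}^{1/(m-2)},\qquad h_0=\frac\theta{\rho R}.
\]
Since $h_0\to0$ as $m\to\infty$, condition (H2) holds for large $m$. Log-convexity gives $W_k\leq W_4R^{k-4}$ for $4\leq k\leq m+2$. For these $k$ we get
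\[
M_0W_k\rho^kh_0^k\leq M_0W_4\theta^kR^{-4}\leq\Gamma\theta^kh(t)^4,\qquad \Gamma=1+M_0W_4\bigl(2\rho e^{2K(T)}\bigr)^4.
\]
On boundary trajectories $h(t)B(t)\subset h_0\BB$, so this is the bound on $\gamma$ in (H3). It also gives (H4) for $k\geq4$ and large $m$. For $k=2,3$, condition (H4) only requires $h_0$ to be small.

Let $x\in D$ lie in a small neighborhood of $x(T)$, independent of $m$. There is $C_T\geq1$ such that, on $[0,T]$, the function $h$ and the distance of any particle to $\partial D$ vary at most by the factor $C_T$. If $\dist(x,\partial D)\geq C_T^2L_0h(T)$, we apply Theorem~\ref{thm:apriori} with $L=L_0$ to the trajectory ending at $x$. Otherwise, we apply it with $L=5C_T^2L_0$ to the trajectory ending at the nearest boundary point. In both cases we take $\delta=1$ and $k=m-2$. Since $R^k=W_{k+4}$, the conclusion \eqref{eq:conclusion} yields
\begin{equation}\label{eq:gevrey:final}
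|\nabla^ku(x,T)|_{\tilde B(T)}\leq\varpi(T)\,k!\,W_{k+4}\bigl(\theta^{-2}\rho\,e^{\epsilon K(T)}\bigr)^k
\end{equation}
for all large $k$, uniformly in $x$. As $(W_{k+4}/W_k)^{1/k}\to1$, we deduce from \eqref{eq:contains} that
\[
\tau(u(T),x(T))\geq\frac{\theta^4e^{-\epsilon K(T)}}{\rho\,\Lambda(T)}.
\]
We obtain \eqref{eq:boundary} by letting $\epsilon\to0$ and then decreasing $\rho$.

Now let $a\in D$, and let $B_0$ be a symmetric convex body. We repeat the argument with $\tilde B(t)=A(t,0)B_0$ and $\rho>1/\tau_{B_0}(u_0,a)$. Only interior trajectories occur. For those close to the trajectory of $a$, the set $\tilde B(T)$ contains $\theta$ times the corresponding set for $a$. Thus \eqref{eq:gevrey:final} gives the inequality $\geq$ in \eqref{eq:interior}. The opposite inequality follows by applying this to the solution $-u(x,T-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
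By \eqref{eq:backward}, both $\Vert A(0,t)\Vert$ and $\Lambda(t)$ are at most $\exp\int_0^t\lambda$. Since $A(t,0)\BB\supset\BB/\Vert A(0,t)\Vert$, Theorem~\ref{thm:local} bounds $\tau(u(t),x)$ from below by the right side of \eqref{eq:main:G}, at every $x\in\bar D$.
\end{proof}

\subsection*{The analytic class}

\begin{lemma}\label{lemma:analytic}
Let $s=1$ and $0<\epsilon\leq1/8$. There exist $r=r(D,\epsilon)$ and $c=c(D,\epsilon,u_0)>0$ such that
\begin{equation}\label{eq:analytic:general}
\tau(t)\geq c\min_{0\leq t'\leq t}\frac1{M_r(t')}\exp\left(-\int_{t'}^t(\lambda+\epsilon N)\right),\qquad t<T_*.
\end{equation}
\end{lemma}

\begin{proof}
We use the sets
\[
B_1(t)=\bigl(\BB\cap T_{x(t)}\partial D\bigr)\cup\tfrac12\BB\qquad\mbox{and}\qquad B_2=\tfrac18\BB
\]
on boundary and on interior trajectories, respectively. Both satisfy (H1), by \eqref{eq:backward}, and $B_1$ is $\theta$-admissible. Since $\partial D$ is analytic, the bound on $\gamma$ in (H3) holds for all $k\geq4$ with $\Gamma=\Gamma(D)$, as soon as $h$ is small.

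Let $\eta_2$ be given by Theorem~\ref{thm:apriori} for $L=L_0$ and $\delta=1$. Let $\eta_1$ be given by it for $L=16L_0$ and $\delta=\eta_2$. Define $h(t)$ to be the right side of \eqref{eq:analytic:general}. This function is locally Lipschitz, $h\exp\int_0^t(\lambda+\epsilon N)$ is nonincreasing, and $hM_r\leq c$. We choose $c$ so small that (H2), the bound in (H3), and (H4) at $t=0$ hold with $\eta=\min\{\eta_1,\eta_2\}$, for every $m$. The last of these is possible because $u_0$ is analytic.

Fix $T<T_*$ and an interior trajectory $x(t)$. If $\dist(x(t),\partial D)>L_0h(t)$ on $[0,T]$, we apply Theorem~\ref{thm:apriori} directly.

Otherwise, let $t_1\leq T$ be the last time at which the distance is at most $L_0h$. We apply the theorem on $[0,t_1]$, with $L=16L_0$, to the trajectory of the boundary point nearest to $x(t_1)$. At time $t_1$ we obtain
\[
|\nabla^ku|_{B_2}\leq4^{-k}|\nabla^ku|_{B_1}\leq\eta_2\varpi\,k!\,\theta^kh^{1-k}\quad\mbox{in } D\cap\{|x-x(t_1)|<2L_0h\},\qquad k\geq2.
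\]
This is (H4) for the trajectory $x(t)$ at time $t_1$. If $t_1<T$, we apply the theorem once more, on $[t_1,T]$ and with $L=L_0$.

In all cases $|\nabla^ku(x(T),T)|\leq\varpi(T)\,k!\,10^kh(T)^{1-k}$ for $k\geq2$. Hence $\tau(T)\geq h(T)/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We need to bound $M_r$. Fix $k\geq r+2$, and let $Z=1+\Vert\nabla^k\omega\Vert_{L^2}$. Here we use the Hilbert--Schmidt norm on tensors. By \eqref{eq:classical} and interpolation, $\Vert u\Vert_{H^{k+1}}\leq CZ$. The $L^2$ estimate for the vorticity equation, differentiated $k$ times, reads
\[
\dot Z\leq(k\lambda+N)Z+C_k\sum_{i=1}^k\bigl\Vert\,|\nabla^{i+1}u|\,|\nabla^{k-i}\omega|\,\bigr\Vert_{L^2}.
\]
The Gagliardo--Nirenberg inequality gives $\Vert\omega\Vert_{W^{i,2k/i}}\leq C_k\varpi^{1-i/k}Z^{i/k}$ for $0\leq i\leq k$. By \eqref{eq:classical}, the same bound holds for $\Vert\nabla^{i+1}u\Vert_{L^{2k/i}}$ when $i\geq1$. So the sum is at most $C_k\varpi Z$, and
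\begin{equation}\label{eq:Hk}
Z(t)\leq Z(0)\exp\int_0^t(k\lambda+N+C_k\varpi).
\end{equation}

Let $\alpha=1/k$. We have $\Vert u\Vert_{C^{1-\alpha}}\leq C_k\varpi$, by \eqref{eq:classical}, and $\Vert u\Vert_{C^{k-1}}\leq C_kZ$. For $2\leq j\leq r$, interpolation and the pressure bound in \eqref{eq:classical} give
\[
\frac{\Vert u\Vert_{C^{j+\alpha}}}\varpi+\frac{\Vert\nabla p\Vert_{C^j}}{\varpi N}\leq C_kZ^{(j-1+2\alpha)/(k-2)}.
\]
Hence $M_r\leq C_kZ^{(1+2/k)/(k-2)}$. We take $k=k(D,\epsilon)$ large, and infer from \eqref{eq:Hk} that
\[
M_r(t)\leq C(D,\epsilon,u_0)\exp\int_0^t(\lambda+\epsilon N+C_k\varpi).
\]
Lemma~\ref{lemma:analytic} now gives $\tau(t)\geq c\exp(-\int_0^t(\lambda+\epsilon N+C_k\varpi))$. Since $N\leq C(\lambda+\varpi)$ and $\epsilon$ is arbitrary, we obtain \eqref{eq:main:A} after undoing the normalization of the energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
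Write $\omega=q$ if $d=2$, and $\omega=q\,e_3\times x$ in the axisymmetric case. Then $q$ is smooth and $\partial_tq+u\cdot\nabla q=0$. In particular, $\varpi$ is bounded. In this proof the constants may depend on $u_0$. We claim that for every $j\geq0$ and $\epsilon'>0$,
\begin{equation}\label{eq:q}
\Vert q(t)\Vert_{C^j}\leq C_{j,\epsilon'}\exp\left(j\int_0^t\lambda+\epsilon'K(t)\right).
\end{equation}
This is clear for $j=0$. Assume that it holds for all $j<k$.

By \eqref{eq:Hk}, each $C^j$ norm of $q$ is at most $C_je^{C_jK(t)}$. We interpolate between this bound and \eqref{eq:q}, and use \eqref{eq:classical}. For every $\epsilon'>0$ we find a small $\alpha>0$ such that
\begin{equation}\label{eq:u:holder}
\Vert u(t)\Vert_{C^{j+\alpha}}\leq C\exp\left((j-1)\int_0^t\lambda+\epsilon'K(t)\right),\qquad 1\leq j\leq k.
\end{equation}
Along each trajectory,
\[
\frac d{dt}|\nabla^kq|\leq k\lambda|\nabla^kq|+C\sum_{j=2}^k|\nabla^ju|\,|\nabla^{k+1-j}q|
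\leq k\lambda|\nabla^kq|+C\exp\left(k\int_0^t\lambda+2\epsilon'K\right).
\]
Since $t\leq K(t)$, integration gives \eqref{eq:q} for $j=k$, with $3\epsilon'$ in place of $\epsilon'$. This proves the claim.

From \eqref{eq:u:holder} and \eqref{eq:classical} we get $M_r(t)\leq C\exp(\int_0^t\lambda+\epsilon K(t))$. We conclude by Lemma~\ref{lemma:analytic} and the inequality $K(t)\leq C\int_0^t\lambda+Ct$.
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

In this section $D$ is the unit ball of $\RR^3$, for which $\tau_D=\infty$ when $s>1$. Hill's vortex $U$ is a stationary solution, with $\curl U=5\,e_3\times x$. For a unit vector $v$ we have
\[
-v\cdot\nabla U\,v=3(x\cdot v)(e_3\cdot v)-x_3\leq\tfrac12x_3+\tfrac32|x|\leq2,
\]
with equality at $x=v=e_3$. Thus $\lambda\equiv2$ for this solution. On the axis, the flow of $U$ solves $\dot x_3=1-x_3^2$. It is given by
\begin{equation}\label{eq:hill}
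\phi_T(z)=\frac{z+\tanh T}{1+z\tanh T},\qquad \phi_T'(z)=\frac1{(\cosh T+z\sinh T)^2}.
\end{equation}
We use the standard continuous dependence of smooth solutions on the data. In particular, data close to $U$ in $C^\infty$ generate solutions on $[0,T]$ which are close to $U$ in every $C^k$. For such data, $\int_0^T\lambda$ is close to $2T$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix $a=a_3e_3\in D$, and let
\[
f(z)=\sum_{j\geq1}e^{-sj}\cos\bigl(j^s(z-a_3)/\tau_0\bigr).
\]
Then $|f^{(k)}|\leq\tau_0^{-k}\sum_j(j^ke^{-j})^s$, with equality at $z=a_3$ for even $k$. The last sum lies between $(k/e)^{sk}$ and $(Ck!)^s$. So the radius of $f$ equals $\tau_0$, both globally and at $a_3$.

Let $\zeta$ be a cut-off function of Gevrey-class $s'\in(1,s)$, compactly supported in $D$ and equal to one near $a$. Set $u_0=U+\delta\curl(\zeta f(x_3)e_1)$. This datum has radius $\tau_0$, and it equals $U+\delta f'(x_3)e_2$ near $a$. Hence $\tau_B(u_0,a)=\tau_0/\max_{v\in B}|v\cdot e_3|$. Applying \eqref{eq:interior} with $B=A(0,T)\BB$, we get
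\[
\tau(T)\leq\tau(u(T),x(T))\leq\frac{\tau_0}{|e_3\cdot A(0,T)e_3|}.
\]
As $\delta\to0$, the right side tends to $\tau_0\phi_T'(a_3)$. By \eqref{eq:hill}, this tends to $\tau_0e^{-2T}$ as $a_3\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let ${\mathcal X}$ be the Banach space of axisymmetric, swirl-free, divergence-free fields $v$ which are tangent to $\partial D$ and satisfy
\[
\Vert v\Vert_{\mathcal X}=\sup_{k\geq0}\frac{\Vert\nabla^kv\Vert_{L^\infty}}{k!}<\infty.
\]
Let ${\mathcal O}$ be a small open ball about the origin of ${\mathcal X}$, with radius depending on $T$ and $\epsilon$. Suppose that $\tau(T)>\varsigma$ for all data $U+v$ with $v\in{\mathcal O}$, where $0<\varsigma\leq1$. It suffices to show that $\varsigma\leq Ce^{-2T}$ with an absolute constant $C$.

Write $\omega=q\,e_3\times x$. On the axis we have $q=\partial_1\omega_2$. Hence ${\mathcal O}$ is the union over $M\in{\mathbb N}$ of the relatively closed sets
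\[
{\mathcal F}_M=\bigl\{v\in{\mathcal O}\colon|\partial_3^kq(ze_3,T)|\leq Mk!\,\varsigma^{-k}\mbox{ for all }k\geq0,\ |z|\leq1\bigr\}.
\]
By Baire's theorem, some ${\mathcal F}_M$ has an interior point $\bar v$. For a large integer $\xi$, put
\[
v_\xi=\bar v+e^{-2\xi}\curl\bigl((1-|x|^2)\cos(\xi x_3)\,e_3\times x\bigr).
\]
Then $\Vert v_\xi-\bar v\Vert_{\mathcal X}\leq C\xi^4e^{-\xi}$, so $v_\xi\in{\mathcal F}_M$ for large $\xi$.

Let $(u_\xi,q_\xi)$ and $(\bar u,\bar q)$ be the corresponding solutions, and let $f=e^{2\xi}\xi^{-2}(q_\xi-\bar q)$. At time zero, $f=(1-|x|^2)\cos(\xi x_3)+O(1/\xi)$. In the ball we have $\Vert u_\xi-\bar u\Vert_{L^\infty}\leq C\Vert q_\xi-\bar q\Vert_{L^\infty}$, and therefore
\[
|\partial_tf+u_\xi\cdot\nabla f|\leq C\Vert\nabla\bar q\Vert_{L^\infty}\Vert f\Vert_{L^\infty}.
\]
The function $q$ is constant for Hill's vortex. So if ${\mathcal O}$ is small, then $C\int_0^T\Vert\nabla\bar q\Vert_{L^\infty}\leq1/10$. Consequently, $f$ changes by at most $1/8$ along each trajectory of $u_\xi$.

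Let $z_0e_3$ and $z_1e_3$ be the positions at time $T$ of the particles starting from $0$ and $(\pi/\xi)e_3$. The function $F(z)=f(ze_3,T)$ satisfies $|F|\leq2$ and $|F(z_0)-F(z_1)|\geq1$. By \eqref{eq:hill}, for small ${\mathcal O}$ and large $\xi$ we also have
\[
|z_0-z_1|\leq\frac{5\pi e^{-2T}}\xi,\qquad e^{-2T}\leq1-z_i\leq3e^{-2T}.
\]

Put $\varrho=\varsigma/e$. We may assume that $\varrho\geq6e^{-2T}$. Let $\Pi$ be the Taylor polynomial of $F$ at $z=1$ of degree $3\xi-1$. Since $v_\xi,\bar v\in{\mathcal F}_M$, we have
\[
|F-\Pi|\leq2Me^{2\xi}e^{-3\xi}\leq\tfrac14\quad\mbox{on }[1-\varrho,1].
\]
Bernstein's inequality for polynomials on this interval gives, for $z$ between $z_0$ and $z_1$,
\[
|\Pi'(z)|\leq\frac{9\xi}{\sqrt{(z-1+\varrho)(1-z)}}\leq C\xi\,e^T\varrho^{-1/2}.
\]
Hence $1/2\leq|\Pi(z_0)-\Pi(z_1)|\leq Ce^{-T}\varrho^{-1/2}$, which means that $\varsigma\leq Ce^{-2T}$.
\end{proof}

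\appendix
\section{}\label{sec:appendix}

\begin{lemma}\label{lemma:composition}
Let $0<\epsilon\leq1/8$, $\theta=1-\epsilon$, and $\mu\in\{\theta,1\}$, and let $\epsilon\BB\subset B\subset\epsilon^{-1}\BB$. Put $\Phi(y)=y\pm\gamma(y)e_d$. Assume that for $2\leq k\leq m$ we have
\begin{align*}
&|\nabla\gamma|\leq C_1h,&&\frac{h^k}{k!}|\nabla^k\gamma|_B\leq C_1\theta^kh^2&&\mbox{at the point }y,\\
&|\nabla f|\leq a_1,&&\frac{h^k}{k!}|\nabla^kf|_B\leq a_2\mu^k&&\mbox{at the point }\Phi(y).
\end{align*}
If $C_1h$ is sufficiently small in terms of $\epsilon$, then
\[
\frac{h^k}{k!}|\nabla^k(f\circ\Phi)(y)|_B\leq C(\epsilon)\bigl(a_2+C_1a_1h^2\bigr)\left(\frac\mu{\sqrt\theta}\right)^k,\qquad 2\leq k\leq m.
\]
\end{lemma}

\begin{proof}
We measure the derivatives of $\Phi$ in the norm whose unit ball is the convex hull of $B$. By the formula of Fa\`a di Bruno, the left side is at most the coefficient of $\zeta^k$ in $F(g(\zeta))$, where
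\[
g(\zeta)=\left(1+\frac{C_1h}{\epsilon^2}\right)\zeta+\frac{C_1h}\epsilon\sum_{j\geq2}(\theta\zeta)^j,\qquad
F(g)=\frac{a_1h}\epsilon\,g+a_2\sum_{j\geq2}(\mu g)^j.
\]
The linear part of $F$ contributes $\epsilon^{-2}C_1a_1h^2\theta^k$. For the rest we evaluate at $\zeta_0=\sqrt\theta/\mu\leq\theta^{-1/2}$. If $C_1h$ is small, then $\mu g(\zeta_0)\leq\theta^{1/4}$. All the coefficients are nonnegative, so this part contributes at most $a_2(1-\theta^{1/4})^{-1}\zeta_0^{-k}$.
\end{proof}

Up to rigid motions, $\Psi_t$ and $\Psi_t^{-1}$ have the form of $\Phi$. Under (H3), the hypotheses on $\gamma$ hold with $C_1=C_L$.

\end{document}
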